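\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Strong cleanness, unit-regularity, and self-injectivity]{Strong cleanness, unit-regularity, self-injectivity, and direct finiteness of regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field we construct a simple, right self-injective, unit-regular algebra which is not strongly clean, strengthening a theorem of Nielsen and \v{S}ter. We then determine exactly when this happens: a right self-injective regular ring is strongly clean if and only if it is left self-injective. In the opposite direction, we prove that every ring embeds in a strongly clean ring, and that a simple, regular, strongly clean ring need not be directly finite. This answers a question of Bergman, as well as the two questions of Nicholson which remained open.
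\end{abstract}

\maketitle

\section{Introduction}

A ring $R$ is (von Neumann) \emph{regular} if for each $a\in R$ the equation $ara=a$ has a solution $r\in R$, and it is \emph{unit-regular} if $r$ can always be chosen invertible. Among regular rings, the unit-regular ones are those of stable range one. In particular they are \emph{directly finite} (or Dedekind-finite), meaning that $xy=1$ implies $yx=1$. Our reference for these rings is \cite{Goodearl}.

Nicholson \cite{NicholsonStrongClean} called an element $a\in R$ \emph{strongly clean} if $a=e+u$ for an idempotent $e$ and a unit $u$ with $eu=ue$, and he called a ring strongly clean if all of its elements are. He observed that for endomorphisms this is a weak form of Fitting's lemma. We will use his observation in the following way.

\begin{lemma}\label{Lemma:Fitting}
Let $M$ be an essential submodule of a module $E$, and let $a$ be strongly clean in $\End(E)$. For $\eps\in\{0,1\}$ put $I_\eps(a):=\bigcap_{m\geq 1}(a-\eps)^mE$. Then $(M\cap I_0(a))+(M\cap I_1(a))$ is essential in $E$.
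\end{lemma}
\begin{proof}
Write $a=e+u$ as above, and set $P_0:=(1-e)E$ and $P_1:=eE$. On $P_\eps$ the map $a-\eps$ agrees with $u$, which restricts to an automorphism of $P_\eps$. Hence $P_\eps\subseteq I_\eps(a)$. Finally, $(M\cap P_0)\oplus(M\cap P_1)$ is essential in $P_0\oplus P_1=E$.
\end{proof}

Three of the five questions in \cite{NicholsonStrongClean} compare strong cleanness with the finiteness conditions above. Questions 1 and 2 ask whether strongly clean rings have stable range one, and whether they are directly finite. Question 4 asks whether unit-regular rings are strongly clean. Nielsen and \v{S}ter \cite{NS} answered Question 4 negatively, after which only the first two were left. Their ring, which goes back to Bergman, is not simple, as it has a field as a proper factor ring. It is also not self-injective, or even continuous, on either side. Indeed, their argument rules out a weaker property, capable cleanness, which Camillo, Dorsey, and Nielsen \cite{CDN} had established for all one-sided continuous regular rings.

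It is also proved in \cite{CDN} that a quasi-continuous module with a strongly clean endomorphism ring is directly finite. So a strongly clean, right self-injective, regular ring is unit-regular, and one might expect the two conditions to coincide in this class. For general rings, Bergman \cite{Bergman} recently found strongly clean \emph{elements} $x,y$ with $xy=1\neq yx$. He asked whether every element of an algebra over a field becomes strongly clean in some larger algebra.

In Section \ref{Section:Example} we show that a unit-regular ring can fail to be strongly clean even when it is both simple and right self-injective (Theorem \ref{Thm:Example}). Section \ref{Section:Characterization} locates the exact boundary: a right self-injective regular ring is strongly clean if and only if it is left self-injective (Theorem \ref{Thm:Characterization}), and the same is true with ``continuous'' in place of ``self-injective.'' It follows that no ring Morita equivalent to our example is strongly clean. In Section \ref{Section:Embedding} we embed an arbitrary ring in a strongly clean ring (Theorem \ref{Thm:Embedding}). This answers Bergman's question positively and Nicholson's Questions 1 and 2 negatively. Altogether, neither of unit-regularity and strong cleanness implies the other, even for simple regular algebras.

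All rings are associative and unital. Modules are right modules unless we say otherwise, and their homomorphisms act on the left. We write $A^n$ for the direct sum of $n$ copies of a module $A$, and $A\lesssim B$ when $A$ embeds in $B$. Right and left annihilators are denoted by $\ann_r$ and $\ann_l$. We use freely that regular rings are nonsingular on both sides, and that over such rings finitely generated submodules of projective modules are direct summands.

\section{Simple right self-injective unit-regular rings need not be strongly clean}\label{Section:Example}

Our example will come from the maximal right quotient ring of a direct limit of simple artinian rings. Maximal quotient rings of such limits need not be directly finite. To secure direct finiteness we supply the limit with uncountably many generic matrices.

Let $F$ be a field and $X$ a set. An $n\times n$ matrix over the free algebra $F\langle X\rangle$ is \emph{full} if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. Clearly a matrix is full if some homomorphism to a division ring makes it invertible. By a theorem of Cohn \cite[Section 7.5]{Cohn}, universally inverting all full matrices yields a division ring, the \emph{free field} on $X$, which contains $F\langle X\rangle$ and is generated by it as a division ring. We note that
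\begin{equation}\label{Eq:Independent}
\text{no $\xi\in X$ lies in the division subring generated by $F$ and $X\setminus\{\xi\}$.}
\end{equation}
This is because the automorphism of $F\langle X\rangle$ which sends $\xi$ to $\xi+1$ and fixes the other variables preserves fullness, and so extends to the free field.

Fix an uncountable set $\Lambda$. For $j\geq 0$, let $D_j$ be the free field on
\[
X_j:=\{\xi^{(j)}_{\lambda,p,q}\ :\ \lambda\in\Lambda,\ 0\leq p,q<2^j\}.
\]
Define an $F$-algebra homomorphism $\varphi_j:F\langle X_j\rangle\to\M_2(F\langle X_{j+1}\rangle)$ by
\[
\varphi_j\big(\xi^{(j)}_{\lambda,p,q}\big):=\Big(\xi^{(j+1)}_{\lambda,\,p+\alpha2^j,\,q+\beta2^j}\Big)_{\alpha,\beta\in\{0,1\}}.
\]
Let $A$ be a full matrix over $F\langle X_j\rangle$. The substitution
\[
\xi^{(j+1)}_{\lambda,\,p+\alpha2^j,\,q+\beta2^j}\mapsto\delta_{\alpha,\beta}\,\xi^{(j)}_{\lambda,p,q}
\]
takes $\varphi_j(A)$ to $\operatorname{diag}(A,A)$, up to the order of the rows and columns, and this matrix is invertible over $D_j$. So $\varphi_j(A)$ is full. Consequently $\varphi_j$ extends to a homomorphism $D_j\to\M_2(D_{j+1})$.

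Put $T_j:=\M_{2^j}(D_j)$, numbering rows and columns from $0$. Embed $T_j$ in $T_{j+1}$ by sending $(d_{p,q})$ to the matrix whose $(p+\alpha2^j,q+\beta2^j)$ entry is the $(\alpha,\beta)$ entry of $\varphi_j(d_{p,q})$. Then $T:=\bigcup_jT_j$ is a simple regular $F$-algebra. The element $\xi_\lambda:=\xi^{(0)}_{\lambda,0,0}\in T_0$ appears in $T_j$ as the matrix $(\xi^{(j)}_{\lambda,p,q})_{p,q}$, and the standard matrix units $e^{(j)}_{p,q}\in T_j$ satisfy
\begin{equation}\label{Eq:Dyadic}
e^{(j)}_{p,q}=e^{(j+1)}_{p,q}+e^{(j+1)}_{p+2^j,\,q+2^j}\qquad(0\leq p,q<2^j).
\end{equation}

A matrix of rank $r$ in $T_j$ is equivalent to a sum of $r$ diagonal matrix units, so it has rank $2r$ in $T_{j+1}$. Hence $\rho(y):=2^{-j}\operatorname{rank}(y)$, for $y\in T_j$, defines a function $\rho:T\to[0,1]$ which vanishes only at $0$. By linear algebra in the rings $T_j$, we have $\rho(w)=\rho(y)+\rho(z)$ whenever $wT=yT\oplus zT$, and we have $\rho(y)=\rho(z)$ if and only if $yT\cong zT$. For a right ideal $I$ of $T$, put $\rho(I):=\sup_{y\in I}\rho(y)$.

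\begin{lemma}\label{Lemma:Essential}
A right ideal $I$ of $T$ is essential if and only if $\rho(I)=1$.
\end{lemma}
\begin{proof}
If $zT\cap I=0$ then $\rho(z)\leq 1-\rho(I)$, which proves sufficiency.

Now assume $c:=\rho(I)<1$. Choose $y_1T\subseteq y_2T\subseteq\cdots\subseteq I$ with $\rho(y_n)\to c$, and let $I'$ be the union of this chain. If $z\in I$ and $zT\cap I'=0$, then $\rho(z)+\rho(y_n)\leq c$ for all $n$, so $z=0$. Thus $I'$ is essential in $I$, and it suffices to find a nonzero $z\in T$ with $zT\cap I'=0$.

For $\Lambda'\subseteq\Lambda$, let $D_j'$ be the division subring of $D_j$ generated by $F$ and the variables whose first index lies in $\Lambda'$. The elements $d\in D_j$ with $\varphi_j(d)\in\M_2(D'_{j+1})$ form a division subring, so $\varphi_j(D_j')\subseteq\M_2(D'_{j+1})$. Each element of a free field lies in the division subring generated by $F$ and finitely many variables. We may therefore fix a countable $\Lambda'$ such that each $y_n$ belongs to $\M_{2^j}(D_j')$ for all sufficiently large $j$. Pick $\mu\in\Lambda\setminus\Lambda'$ and $i\geq0$ with $2^{-i}\leq 1-c$, and set
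\[
z:=\xi_\mu e^{(i)}_{0,0}\neq0.
\]

Fix $n$, and take any $j\geq i$ with $y_n\in\M_{2^j}(D_j')$. Select columns $w_1,\ldots,w_d$ of $y_n$ which form a basis of its right column space. The nonzero columns $z_1,\ldots,z_r$ of $z\in T_j$ are $r=2^{j-i}$ different columns of $(\xi^{(j)}_{\mu,p,q})_{p,q}$, and $d+r\leq c2^j+2^{j-i}\leq2^j$. Suppose that some $z_k$ lies in the right span of $w_1,\ldots,w_d,z_1,\ldots,z_{k-1}$. These are fewer than $2^j$ columns, with entries in the division subring $D''$ generated by $F$ and the variables not occurring in $z_k$. So some nonzero row over $D''$ annihilates all of them, and hence annihilates $z_k$. Solving this relation for an entry of $z_k$ contradicts \eqref{Eq:Independent}.

The column spaces of $y_n$ and $z$ therefore meet trivially, so $y_nT_j\cap zT_j=0$. As this holds for every $n$ and all large $j$, we get $zT\cap I'=0$.
\end{proof}

Let $Q$ be the maximal right quotient ring of $T$. It is a regular, right self-injective $F$-algebra, and $Q_T$ is a nonsingular essential extension of $T_T$. We recall that a directly finite, right self-injective, regular ring is unit-regular, and that over a unit-regular ring finitely generated projective modules cancel from direct sums \cite[Chapters 9 and 4]{Goodearl}.

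\begin{prop}\label{Prop:Q}
The ring $Q$ is simple and unit-regular.
\end{prop}
\begin{proof}
A nonzero ideal of $Q$ meets the simple ring $T$ nontrivially, so it contains $1$. Next suppose that $xy=1$ in $Q$. The right ideal $I:=\{r\in T: yr\in T\}$ is essential in $T$. For $r\in I$ we have $yrT\cong rT$, and hence $\rho(yI)=\rho(I)=1$ by Lemma \ref{Lemma:Essential}. By the same lemma $yI$ is essential in $T$. Since $(1-yx)yI=0$, nonsingularity gives $yx=1$. Thus $Q$ is directly finite, and so it is unit-regular.
\end{proof}

The obstruction to strong cleanness will be needed again in the next section, so we develop it for more general rings. We begin with two standard consequences of cancellation.

\begin{lemma}\label{Lemma:Cancel}
Let $S$ be a right self-injective unit-regular ring.
\begin{enumerate}[label={\rm (\arabic*)}]
\item\label{Chain} Let $A_1\subseteq A_2\subseteq\cdots$ and $B$ be finitely generated projective modules. If $A_n\lesssim B$ for all $n$, then $\bigcup_nA_n\lesssim B$.
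\item\label{Small} If $A$ is a principal right ideal and $A^n\lesssim S$ for all $n$, then $A=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{Chain}: Given an embedding $\theta:A_n\to B$, write $A_{n+1}=A_n\oplus A'$ and $B=\theta(A_n)\oplus B'\cong A_{n+1}\oplus B''$. Cancellation gives $A'\oplus B''\cong B'$, so $\theta$ extends to an embedding of $A_{n+1}$. Now use induction.

\ref{Small}: By \ref{Chain}, $S$ contains a direct sum of countably infinitely many copies of $A$. Its injective hull $H$ is a direct summand of $S$ with $H\cong A\oplus H$, whence $A=0$.
\end{proof}

By a \emph{dyadic system} in a ring $S$ we mean a choice, for every $j\geq0$, of a full set of $2^j\times2^j$ matrix units $e^{(j)}_{p,q}\in S$ such that \eqref{Eq:Dyadic} holds. Given a dyadic system, we always write
\[
f_n:=e^{(n)}_{2^n-1,\,2^n-1}.
\]
The idempotents $1=f_0,f_1,f_2,\ldots$ decrease, and they satisfy $(f_{n-1}-f_n)S\cong f_nS$ and $f_nS\cong(f_{n+k}S)^{2^k}$.

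The next proposition is the heart of the argument. It says that strong cleanness forces an algebraic version of the Borel--Cantelli lemma. The element in its proof is modeled on the classical nonsplit extensions of a torsion-free abelian group by a direct sum of cyclic groups, with the adding machine of ergodic theory acting on the quotient.

\begin{prop}\label{Prop:Key}
Let $S$ be a right self-injective unit-regular ring with a dyadic system, and let $x_1,x_2,\ldots\in S$ satisfy $x_nS\lesssim f_{2n+1}S$. If $\M_2(S)$ is strongly clean, then
\[
J:=\{y\in S\ :\ x_ny=0\text{ for all but finitely many }n\}
\]
is an essential right ideal of $S$.
\end{prop}
\begin{proof}
Put $Y_n:=f_{2n+1}S$. Replacing $x_n$ by its image under an embedding $x_nS\to Y_n$ does not change $\ann_r(x_n)$, so we may assume $x_n\in Y_n$. Consider the right ideal
\[
C:=\bigcup_{n\geq1}(1-f_n)S=\bigoplus_{n\geq1}(f_{n-1}-f_n)S.
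\]
A principal right ideal which meets $C$ trivially embeds in every $f_nS$, so it is zero by Lemma \ref{Lemma:Cancel}\ref{Small}. Hence $C$ is essential in $S$.

We first construct the adding machine. For $n\geq1$ let $s_n:=\sum_{p=0}^{2^n-2}e^{(n)}_{p+1,p}$. Then $s_nf_n=0$, and \eqref{Eq:Dyadic} gives $s_{n+1}(1-f_n)=s_n$. So the maps $(1-f_n)S\to S$ given by left multiplication by $s_n$ are compatible. By self-injectivity there exists $u\in S$ with $u(1-f_n)=s_n$ for all $n$.

For $\eps\in\{0,1\}$, let $v_{n,\eps}\in\sum_{p,q}\Z e^{(n)}_{p,q}$ be the companion matrix of $(t-\eps)^{2^n}\in\Z[t]$, written so that it differs from $s_n$ only in the last column. Then
\begin{equation}\label{Eq:Companion}
(v_{n,\eps}-\eps)^{2^n}=0\qquad\text{and}\qquad(u-v_{n,\eps})(1-f_n)=0.
\end{equation}

Since $(f_{n-1}-f_n)S\cong f_nS\cong Y_n^{2^{n+1}}$, we can write $(f_{n-1}-f_n)S=K_{n,0}\oplus K_{n,1}$ and identify each $K_{n,\eps}$ with $Y_n^{2^n}$. Thus $C=\bigoplus_{n,\eps}K_{n,\eps}$, and we denote the components of $k\in C$ by $k_{n,\eps}$. Let $\tau\in\End(C)$ act on $K_{n,\eps}$ as $\eps+\sigma$, where
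\[
\sigma(y_0,y_1,\ldots,y_{2^n-1}):=(y_1,\ldots,y_{2^n-1},0).
\]
Define homomorphisms $\chi_{n,\eps}:S\to K_{n,\eps}$ by
\[
\chi_{n,\eps}(y):=\big(x_n(v_{n,\eps}-\eps)^iy\big)_{0\leq i<2^n}.
\]
The first equation of \eqref{Eq:Companion} shows that $\chi_{n,\eps}((v_{n,\eps}-\eps)y)=\sigma\chi_{n,\eps}(y)$, that is,
\begin{equation}\label{Eq:Intertwine}
\chi_{n,\eps}(v_{n,\eps}y)=\tau\chi_{n,\eps}(y).
\end{equation}
The second equation shows that for $y\in C$ the sum
\[
b(y):=\sum_{n,\eps}\chi_{n,\eps}\big((u-v_{n,\eps})y\big)
\]
has only finitely many nonzero terms, so it defines a homomorphism $b:C\to C$.

Let $E:=S\oplus S$, with essential submodule $M:=C\oplus C$. As $E$ is injective, there exists $a\in\End(E)=\M_2(S)$ such that
\[
a(k,y)=(\tau k+b(y),\,uy)\qquad\text{for }(k,y)\in M.
\]
As $K_{n,\eps}$ is injective, there exists $\pi_{n,\eps}:E\to K_{n,\eps}$ such that
\[
\pi_{n,\eps}(k,y)=k_{n,\eps}-\chi_{n,\eps}(y)\qquad\text{for }(k,y)\in C\oplus S.
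\]
For $(k,y)\in M$, equation \eqref{Eq:Intertwine} gives
\begin{align*}
\pi_{n,\eps}a(k,y)&=\tau k_{n,\eps}+\chi_{n,\eps}\big((u-v_{n,\eps})y\big)-\chi_{n,\eps}(uy)\\
&=\tau k_{n,\eps}-\chi_{n,\eps}(v_{n,\eps}y)=\tau\pi_{n,\eps}(k,y).
\end{align*}
Since $M$ is essential and $K_{n,\eps}$ is nonsingular, $\pi_{n,\eps}a=\tau\pi_{n,\eps}$ holds on all of $E$. Hence $\pi_{n,\eps}(a-\eps)^{2^n}=\sigma^{2^n}\pi_{n,\eps}=0$, and so $\pi_{n,\eps}$ vanishes on $I_\eps(a)$.

Now take $(k,y)\in M\cap I_\eps(a)$. Then $\chi_{n,\eps}(y)=k_{n,\eps}$ for every $n$, and the right side is zero for large $n$. The initial coordinate of $\chi_{n,\eps}(y)$ is $x_ny$, so $y\in J$. This proves that
\[
(M\cap I_0(a))+(M\cap I_1(a))\subseteq C\oplus J.
\]
As $a$ is strongly clean, Lemma \ref{Lemma:Fitting} shows that $C\oplus J$ is essential in $S\oplus S$. Therefore $J$ is essential in $S$.
\end{proof}

\begin{thm}\label{Thm:Example}
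For every field $F$, the $F$-algebra $\M_2(Q)$ is simple, right self-injective, and unit-regular, but it is not strongly clean.
\end{thm}
\begin{proof}
The first three properties hold for $Q$, by Proposition \ref{Prop:Q}, and they pass to matrix rings. The matrix units of the rings $T_j$ form a dyadic system in $Q$. For $n\geq1$ put
\[
x_n:=\sum_{p=0}^{2^n-1}e^{(3n+1)}_{p,p}.
\]
Then $\rho(x_n)=2^{-(2n+1)}=\rho(f_{2n+1})$, so $x_nT\cong f_{2n+1}T$ and hence $x_nQ\cong f_{2n+1}Q$.

Suppose that $y\in T_n$ has a nonzero entry $d$ in position $(p,q)$. View $y$ in $T_{3n+1}$, and consider the submatrix on the rows congruent to $p$ and the columns congruent to $q$ modulo $2^n$. It is the image of $d$ under a ring homomorphism $D_n\to\M_{2^{2n+1}}(D_{3n+1})$, so it is invertible. In particular, row $p$ of $y\in T_{3n+1}$ is nonzero. Since $p<2^n$, this gives $x_ny\neq0$.

Every element of $T$ lies in $T_n$ for all large $n$. So the right ideal $J$ of Proposition \ref{Prop:Key} satisfies $J\cap T=0$, and thus $J=0$. By that proposition $\M_2(Q)$ is not strongly clean.
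\end{proof}

\begin{remark}
(1) By \cite{CDN}, the ring $\M_2(Q)$ is capably clean. Thus capable cleanness does not imply strong cleanness for unit-regular rings, and the obstruction used in \cite{NS} is absent here.

(2) There are also countable simple unit-regular rings which are not strongly clean. Start with the subring of $\M_2(Q)$ generated by an element which is not strongly clean. For each of its nonzero elements $y$, adjoin a unit $r$ with $yry=y$, the inverse of $r$, and finitely many elements $r_i,r_i'$ with $\sum_ir_iyr_i'=1$. Repeat this countably many times and take the union.
\end{remark}

\section{Strong cleanness and two-sided self-injectivity}\label{Section:Characterization}

In this section we show that the preceding example is explained entirely by a failure of left self-injectivity.

A regular ring is \emph{right continuous} if each right ideal is essential in a principal right ideal, and it is \emph{abelian} if its idempotents are central. For elements $x,y$ of a regular ring $S$ we have $xS\lesssim yS$ if and only if $Sx\lesssim Sy$. (One may take $x,y$ to be idempotents, and then both conditions say that $x=rs$ with $r\in xSy$ and $s\in ySx$.) We also need the following structure theory, taken from \cite[Chapters 9, 10, and 13]{Goodearl}. In \ref{F:Baer}--\ref{F:Utumi}, $S$ is a right self-injective regular ring.

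\begin{enumerate}[label=(S\arabic*)]
\item\label{F:Baer} The ring $S$ is right continuous, and the right annihilator of any subset is a principal right ideal.
\item\label{F:Compare} For $x,y\in S$ there is a central idempotent $d$ with $dxS\lesssim dyS$ and $(1-d)yS\lesssim(1-d)xS$.
\item\label{F:Product} If $(c_\alpha)$ is an orthogonal family of central idempotents, and no nonzero central idempotent is orthogonal to all of them, then the natural map $S\to\prod_\alpha c_\alpha S$ is an isomorphism.
\item\label{F:Types} If $S$ is directly finite, then $S=S_1\times S_2$, with factors of types $\mathrm{I}_f$ and $\mathrm{II}_f$. The ring $S_1$ is a product of matrix rings over abelian self-injective regular rings, and so is left self-injective. Every principal right ideal of $S_2$ is a direct sum of two isomorphic submodules.
\item\label{F:Utumi} (Utumi) If $S$ is also left self-injective, then it is directly finite.
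\item\label{F:Continuous} (Utumi) A right continuous regular ring is the product of an abelian regular ring and a right self-injective ring. The same holds on the left.
\end{enumerate}

Our first lemma is a special case of the theorem from \cite{CDN} quoted in the introduction. We include a proof, since it is short.

\begin{lemma}[{\cite{CDN}}]\label{Lemma:DF}
A strongly clean, right self-injective, regular ring $R$ is directly finite.
\end{lemma}
\begin{proof}
If $xy=1\neq yx$, then $R$ contains the direct sum $\bigoplus_{i\geq0}y^iA$ of copies of $A:=(1-yx)R\neq0$. Identify this sum with the module of polynomials $A[t]$, and choose a right ideal $Z$ such that $M:=A[t]\oplus Z$ is essential in $R$. Let $a\in\End(R_R)$ act as $t$ on $A[t]$ and as zero on $Z$.

For $m\geq1$ and $\eps\in\{0,1\}$, the module $N:=A[t]/(t-\eps)^mA[t]\cong A^m$ is injective and nonsingular. Let $\pi:R\to N$ be the quotient map on $A[t]$ and zero on $Z$. Then $\pi a=t\pi$ on $M$, hence on $R$, and so $\pi$ vanishes on $I_\eps(a)$. As $m$ is arbitrary, $M\cap I_\eps(a)\subseteq Z$. This contradicts Lemma \ref{Lemma:Fitting}, because $Z$ is not essential.
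\end{proof}

To apply Proposition \ref{Prop:Key}, we need to approximate a left ideal by principal left ideals, with errors which are uniformly small over the center.

\begin{lemma}\label{Lemma:Approx}
Let $S$ be a right self-injective unit-regular ring with a dyadic system, let $h\in S$, and let $L$ be a left ideal maximal with respect to $L\cap Sh=0$. For each $k\geq1$ there exists $g_k\in L$ such that $Sx\lesssim Sf_k$ whenever $x\in L$ and $Sx\cap Sg_k=0$.
\end{lemma}
\begin{proof}
Fix $k$. Call a nonzero central idempotent $c$ \emph{good} if there exists $g\in cL$ such that $Sx\lesssim Sf_k$ whenever $x\in cL$ and $Sx\cap Sg=0$. We claim that below any nonzero central idempotent $c_0$ there is a good one.

Consider the pairs $(c,m)$, where $c\leq c_0$ is a nonzero central idempotent, $m\geq0$, and $(Scf_k)^m\lesssim L$. The image of such an embedding lies in $Sc\cong(Scf_k)^{2^k}$, so $m\leq2^k$ by cancellation. Choose a pair with $m$ as large as possible, and let $Sg\subseteq cL$ be the image of a corresponding embedding. Suppose that $x\in cL$ and $Sx\cap Sg=0$. By \ref{F:Compare} there is a central idempotent $d$ with $Sdx\lesssim Sdf_k$ and $S(1-d)f_k\lesssim S(1-d)x$. For $c':=c(1-d)$ we obtain
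\[
(Sc'f_k)^{m+1}\lesssim Sc'g\oplus Sc'x\subseteq L,
\]
so $c'=0$ by the choice of $m$. Thus $x=dx$ and $Sx\lesssim Sf_k$, which proves the claim.

Take a maximal orthogonal family $(c_\alpha)$ of good idempotents, with corresponding elements $g^{(\alpha)}\in c_\alpha L$. By the claim and \ref{F:Product} we have $S=\prod_\alpha c_\alpha S$. So there exists $g_k\in S$ with $c_\alpha g_k=g^{(\alpha)}$ for all $\alpha$. If $y\in(L+Sg_k)\cap Sh$, then $c_\alpha y\in L\cap Sh=0$ for all $\alpha$, and so $y=0$. The maximality of $L$ now gives $g_k\in L$.

Finally, let $x\in L$ with $Sx\cap Sg_k=0$. Then $Sc_\alpha x\cap Sg^{(\alpha)}=0$, so $Sc_\alpha x\lesssim Sc_\alpha f_k$ for each $\alpha$. The product of these embeddings is an embedding of $Sx$ in $Sf_k$.
\end{proof}

\begin{prop}\label{Prop:Left}
Let $S$ be a right self-injective unit-regular ring with a dyadic system. If $\M_2(S)$ is strongly clean, then $S$ is left self-injective.
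\end{prop}
\begin{proof}
We first show that a left ideal $L$ with $\ann_r(L)=0$ is essential. Let $h$ be an idempotent with $L\cap Sh=0$; we must prove $h=0$. Enlarging $L$, we may assume it is maximal with respect to $L\cap Sh=0$. Take elements $g_k$ as in Lemma \ref{Lemma:Approx}, and put
\[
L_n:=Sg_1+Sg_2+\cdots+Sg_{2n+1},\qquad L':=\bigcup_{n\geq1}L_n.
\]
If $x\in L$ and $Sx\cap L'=0$, then $xS\lesssim f_kS$ for every $k$, so $x=0$ by Lemma \ref{Lemma:Cancel}\ref{Small}. Hence $L'$ is essential in $L$, and left nonsingularity gives $\ann_r(L')=\ann_r(L)=0$.

Write $L_{n+1}=L_n\oplus Sx_n$. Since $Sx_n\cap Sg_{2n+1}=0$, we have $x_nS\lesssim f_{2n+1}S$. By \ref{F:Baer}, the sets $J_N:=\bigcap_{n\geq N}\ann_r(x_n)$ form an ascending chain of principal right ideals. Their union $J$ is essential, by Proposition \ref{Prop:Key}.

Write $L_N=Se_N$ with $e_N$ an idempotent. If $y\in J_N$ and $e_Ny=0$, then $L'y=0$ and so $y=0$. Thus $J_N\lesssim e_NS$. Moreover, $Se_N\cap Sh=0$ gives $Se_N\lesssim S(1-h)$, and hence $J_N\lesssim(1-h)S$ for every $N$. By Lemma \ref{Lemma:Cancel}\ref{Chain} there is an embedding $J\to(1-h)S$. It extends to a homomorphism $S\to(1-h)S$, which is injective because $J$ is essential. Cancellation now gives $h=0$, as desired.

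Next let $L$ be an arbitrary left ideal, and write $\ann_r(L)=(1-e)S$ with $e$ an idempotent. Then $L\subseteq Se$, and $L\oplus S(1-e)$ has zero right annihilator. So $L\oplus S(1-e)$ is essential in $S$, and therefore $L$ is essential in $Se$. This shows that $S$ is left continuous. Being a $2\times2$ matrix ring, $S$ has no nonzero abelian direct factor, so it is left self-injective by \ref{F:Continuous}.
\end{proof}

We can now prove the main theorem of this section. The new content is the implication (1) $\Rightarrow$ (2). The converse is a version of Fitting's lemma for which we claim no novelty (compare \cite{CDN}).

\begin{thm}\label{Thm:Characterization}
For a right self-injective regular ring $R$, the following are equivalent:
\begin{enumerate}[label={\rm (\arabic*)}]
\item\label{C1} The ring $R$ is strongly clean.
\item\label{C2} The ring $R$ is left self-injective.
\item\label{C3} Some ring Morita equivalent to $R$ is strongly clean.
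\item\label{C4} Every ring Morita equivalent to $R$ is strongly clean.
\end{enumerate}
\end{thm}
\begin{proof}
Regularity, right self-injectivity, and left self-injectivity are Morita invariant. So it suffices to prove that \ref{C1} and \ref{C2} are equivalent.

\ref{C1} $\Rightarrow$ \ref{C2}: By Lemma \ref{Lemma:DF}, $R$ is directly finite and hence unit-regular. Strong cleanness passes to direct factors, so by \ref{F:Types} we may assume that every corner $eRe$ contains a full set of $2\times2$ matrix units. In particular $R\cong\M_2(S)$ for a corner $S$ of $R$, and $S$ is right self-injective and unit-regular.

We build a dyadic system in $S$ recursively, starting from $e^{(0)}_{0,0}=1_S$. Given the matrix units of level $j$, choose a full set of matrix units $(\eta_{\alpha,\beta})_{\alpha,\beta\in\{0,1\}}$ in $e^{(j)}_{0,0}Se^{(j)}_{0,0}$, and set
\[
e^{(j+1)}_{p+\alpha2^j,\,q+\beta2^j}:=e^{(j)}_{p,0}\,\eta_{\alpha,\beta}\,e^{(j)}_{0,q}.
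\]
By Proposition \ref{Prop:Left}, $S$ is left self-injective, and hence so is $R$.

\ref{C2} $\Rightarrow$ \ref{C1}: By \ref{F:Utumi}, $R$ is directly finite, so injective endomorphisms of principal one-sided ideals are bijective. Let $a\in R$. By \ref{F:Baer} and its left analogue, there are idempotents $e,f$ such that $K:=\bigcup_n\ann_r(a^n)$ is essential in $eR$ and $\bigcup_n\ann_l(a^n)$ is essential in $Rf$.

Since $(1-e)aK=0$, nonsingularity gives $(1-e)ae=0$. If $ay\in eR$, then $\{r\in R:ayr\in K\}$ is an essential right ideal, and $yr\in K$ for each $r$ in it. Hence $(1-e)y=0$. So $a$ induces an injective, and therefore bijective, endomorphism of $R/eR$. In other words, $(1-e)a=(1-e)a(1-e)$ is a unit of $(1-e)R(1-e)$. By symmetry, $a(1-f)=(1-f)a(1-f)$ is a unit of $(1-f)R(1-f)$.

Thus left multiplication by $a$ is an automorphism of $(1-f)R$. It follows that $K\cap(1-f)R=0$, and so $eR\cap(1-f)R=0$. By symmetry, $Rf\cap R(1-e)=0$. This last intersection is the left annihilator of the direct summand $eR+(1-f)R$, and consequently
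\[
R=eR\oplus(1-f)R.
\]
Both summands are invariant under $a$. The map $a-1$ is injective on $K$, hence on $eR$, so it is an automorphism of $eR$. If $p\in R=\End(R_R)$ is the projection onto $eR$ along $(1-f)R$, then $p$ commutes with $a$ and $a-p$ is a unit.
\end{proof}

\begin{cor}
A right continuous regular ring is strongly clean if and only if it is left continuous.
\end{cor}
\begin{proof}
An abelian regular ring is strongly clean. Its one-sided ideals are two-sided, so for such a ring right and left continuity agree. By \ref{F:Continuous} we may therefore assume that the given ring is right self-injective. If it is strongly clean, then it is left self-injective by Theorem \ref{Thm:Characterization}, and so left continuous. If it is left continuous, then by \ref{F:Continuous} it is the product of an abelian regular ring and a two-sided self-injective regular ring, and both of these are strongly clean.
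\end{proof}

Combining Theorems \ref{Thm:Example} and \ref{Thm:Characterization}, we also obtain:

\begin{cor}\label{Cor:Morita}
The simple, right self-injective, unit-regular ring $Q$ of Section {\rm\ref{Section:Example}} is not Morita equivalent to any strongly clean ring. In particular, $e\M_n(Q)e$ is not strongly clean for any $n\geq1$ and any nonzero idempotent $e\in\M_n(Q)$.
\end{cor}

\begin{remark}
(1) It follows that $Q$ is not left self-injective. The existence of a directly finite regular ring which is self-injective on only one side is due to Kambara; see the introduction of \cite{Kambara}. We have not used his example, but Theorem \ref{Thm:Characterization} shows that it, too, fails to be strongly clean.

(2) The ring $T$ is a union of artinian rings, so it is strongly clean by Fitting's lemma. Hence strong cleanness can be lost on passing to the maximal right quotient ring, even when both rings are simple and unit-regular.
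\end{remark}

\section{Strongly clean rings need not be directly finite}\label{Section:Embedding}

We now show that Lemma \ref{Lemma:DF} fails without self-injectivity. Bergman \cite[Question 2.2]{Bergman} asked whether any given element of an algebra over a field can be made strongly clean in an extension algebra. He pointed out that a positive answer could be iterated, and he mentioned the dual of a faithful module as one possible place to look. We use the character group, because it is compact. This lets us apply the Ellis--Numakura lemma, which we recall.

\begin{lemma}[{\cite{Ellis}}]\label{Lemma:Ellis}
Let $\Sigma$ be a nonempty semigroup with a compact Hausdorff topology, such that $x\mapsto xy$ is continuous for each $y\in\Sigma$. Then $\Sigma$ contains an idempotent.
\end{lemma}

\begin{prop}\label{Prop:Compact}
Let $k$ be a commutative ring. Let $M$ be a $k$-module which is a compact Hausdorff topological group, and on which each element of $k$ acts continuously. Then every continuous $k$-linear map $a:M\to M$ is strongly clean in the ring $\End_k(M)$ of all, not necessarily continuous, endomorphisms.
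\end{prop}
\begin{proof}
Give $M^M$ the product topology, which is compact and Hausdorff. Let $B$ be the centralizer of $a$ in $\End_k(M)$. Inside $M^M$ it is defined by the conditions
\[
x(m+m')=x(m)+x(m'),\qquad x(m\lambda)=x(m)\lambda,\qquad x(a(m))=a(x(m)),
\]
for $m,m'\in M$ and $\lambda\in k$. Each of these is a closed condition, so $B$ is compact. For any $y\in B$ the map $x\mapsto xy$ is continuous, since $(xy)(m)$ is just the coordinate of $x$ at $y(m)$. The map $x\mapsto1-x$ is also continuous. Hence $Ba$ and $B(1-a)$ are compact, and so is
\[
\Sigma:=\{x\in B\ :\ x\in Ba\text{ and }1-x\in B(1-a)\}.
\]
We have $a\in\Sigma$. If $x,y\in\Sigma$, then $xy\in Ba$ and $1-xy=(1-x)+x(1-y)\in B(1-a)$. So $\Sigma$ is a semigroup, and by Lemma \ref{Lemma:Ellis} it contains an idempotent $e$.

Write $e=ra$ and $f:=1-e=s(1-a)$ with $r,s\in B$. As $a$ is central in $B$, the element $a-f=ae-(1-a)f$ has the two-sided inverse $ere-fsf$. Thus $a=f+(a-f)$ is a strongly clean decomposition.
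\end{proof}

\begin{remark}
The conditions defining $\Sigma$ come from Nicholson's characterization of exchange rings \cite{Nicholson77}. The existence of $e$ can also be deduced from the exchange property of algebraically compact modules \cite{ZHZ}, applied to $M$ as a $k[a]$-module.
\end{remark}

\begin{thm}\label{Thm:Embedding}
Every algebra $R$ over a commutative ring $k$ embeds in a $k$-algebra $S$ such that $\M_n(S)$ is strongly clean for all $n\geq1$. In particular, every ring embeds in a strongly clean ring. If $k$ is a field and $R\neq0$, then $S$ can be taken to be simple and regular.
\end{thm}
\begin{proof}
For a $k$-algebra $A$, let $\widehat A:=\Hom_\Z(A,\mathbb R/\Z)$. This is a closed subgroup of $(\mathbb R/\Z)^A$, so it is compact. It is a left $A$-module by the rule $(r\phi)(x)=\phi(xr)$, and each $r\in A$ acts continuously. The module is faithful, because for $r\neq0$ there is a character $\phi$ with $(r\phi)(1)=\phi(r)\neq0$. So $A$ embeds in $A':=\End_k(\widehat A)$. Every matrix in $\M_n(A)$ acts continuously on $\widehat A^{\,n}$, and hence is strongly clean in $\End_k(\widehat A^{\,n})=\M_n(A')$ by Proposition \ref{Prop:Compact}.

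Set $R_0:=R$ and $R_{i+1}:=R_i'$, and let $S:=\bigcup_iR_i$. Any element of $\M_n(S)$ lies in some $\M_n(R_i)$. It is then strongly clean in $\M_n(R_{i+1})$, and so in $\M_n(S)$.

Now let $k$ be a field and $R\neq0$. Choose an infinite cardinal $\kappa\geq\dim_kR$, and let $V$ be the direct sum of $\kappa$ copies of $R$. The maps of rank less than $\kappa$ form a maximal ideal of $\End_k(V)$, while every nonzero element of $R$ acts on $V$ with rank $\kappa$. So $R$ embeds in a simple $k$-algebra, and we may assume that $R$ is simple. The ring $S$ constructed above is regular, since for $i\geq1$ each $R_i$ is the endomorphism ring of a vector space. The factor ring of $S$ by any maximal ideal is simple and regular, its matrix rings are strongly clean, and it contains a copy of the simple ring $R$.
\end{proof}

\begin{cor}\label{Cor:NotDF}
Over any field there is a simple, regular, strongly clean algebra which is not directly finite. In particular, it is not unit-regular and does not have stable range one.
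\end{cor}
\begin{proof}
Apply Theorem \ref{Thm:Embedding} to the endomorphism ring of an infinite-dimensional vector space. The relations $xy=1\neq yx$ persist in any overring, and rings of stable range one are directly finite.
\end{proof}

\section{Open Question}

The ring of Corollary \ref{Cor:NotDF} fails to have stable range one because it is not directly finite. Our method gives no control over one-sided inverses, since it passes through full endomorphism rings of infinite-dimensional vector spaces. The following refinement of Nicholson's Question 1 is therefore not settled by our results.

\begin{question}
Must a directly finite, strongly clean ring have stable range one? In particular, is every directly finite, strongly clean, regular ring unit-regular?
\end{question}

\end{document}
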